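\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}

\title[A conformal map shows that a disc maximizes eigenvalues]{A conformal map shows that a disc maximizes Laplace eigenvalues among surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface of revolution bounded by one circle maps conformally onto the flat disc spanning that circle, without increasing lengths.
This gives a short proof of Ariturk's theorem that the disc uniquely maximizes every Dirichlet eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Consider a surface of revolution $\Sigma$, smoothly immersed in $\R^3$, which is compact and connected and whose boundary is a single circle of radius $R$.
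Let $D$ be the closed flat disc spanning this circle.
We write $\lambda_j(\Sigma)$ and $\lambda_j(D)$ for the Dirichlet eigenvalues of the Laplacian on these surfaces, listed in increasing order with multiplicity.
Ariturk proved the following comparison \cite{A1}.

\begin{Theorem}
Unless $\Sigma = D$, every positive integer $j$ satisfies
\[
	\lambda_j(\Sigma) < \lambda_j(D).
\]
\end{Theorem}

The original proof separates variables and deforms the meridian of $\Sigma$ in several stages, which depend on the eigenvalue under consideration.
It relies on properties of Bessel functions, Sturm-Liouville comparison, and the Dini derivatives of an eigenvalue along a homotopy.
Ariturk later treated surfaces with two boundary circles, by flattening them outside smaller and smaller cylinders \cite{A2}.
The proof given here pulls back the eigenfunctions of $D$ by one explicit map, which serves for all $j$ at once.

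The use of conformal maps to transplant test functions is classical.
P\'olya and Szeg\H{o} applied it to the first Dirichlet eigenvalue of a planar domain \cite{PS}, Szeg\H{o} to the Neumann problem \cite{S}, and Hersch to metrics on the sphere \cite{H}.
Laugesen and Morpurgo applied it to sums involving higher eigenvalues \cite{LM}.
The map we use is also classical, since it comes from the Mercator coordinate of a surface of revolution.
Our only addition is the observation that this map does not increase lengths, and that the theorem follows.

Among other results on surfaces of revolution, Abreu and Freitas bounded the rotationally invariant eigenvalues of a sphere of revolution by those of a disc \cite{AF}.
Closer to the present argument, Colbois, Girouard, and Gittins showed that $\Sigma$ and $D$ have the same Steklov spectrum, and pointed out that this can be deduced from uniformization \cite{CGG}.
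The Steklov problem does not see the conformal factor in the interior, whereas here that factor is the quantity to be estimated.

It remains to describe the geometric statement behind the theorem.
Parametrize the meridian by arc length $t \in [0,L]$, starting at the boundary.
After a rigid motion, the immersion of $\Sigma$ is
\[
	(t,\theta) \mapsto \Big( F(t) \cos \theta, \, F(t) \sin \theta, \, G(t) \Big),
	\qquad (F')^2 + (G')^2 = 1.
\]
Here $F(0)=R$, $F(L)=0$, and $F>0$ on $[0,L)$.
The value $t=L$ corresponds to a single point $p$ of $\Sigma$, and the induced metric on $\Sigma \setminus \{p\}$ is
\[
	g = dt^2 + F^2 \, d\theta^2.
\]
We have $F' \ge -1$.
If $F'=-1$ identically, then $G$ is constant and $\Sigma=D$.
Let $g_0$ be the flat metric on $D$, and take the center of $D$ as the origin of its plane.

\begin{Lemma}
\label{map}
There is a homeomorphism $\Phi:\Sigma \to D$ which takes $\del \Sigma$ to $\del D$ and restricts to a diffeomorphism from $\Sigma \setminus \{p\}$ to $D \setminus \{0\}$ satisfying
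\[
	\Phi^* g_0 = h^{-2} g
\]
for a continuous function $h \ge 1$ on $\Sigma \setminus \{p\}$.
If $\Sigma \neq D$, then $h>1$ on a non-empty open set.
\end{Lemma}

We obtain $\Phi$ by solving a linear differential equation of first order.
Composition with $\Phi$ preserves the Dirichlet integral, because $\Phi$ is conformal, and it can only enlarge the $L^2$ norm, because $h \ge 1$.
The min-max principle then gives the theorem.

\section{Proof}

\begin{proof}[Proof of Lemma \ref{map}]
For $t$ in $[0,L)$, set
\begin{equation}
\label{def}
	r(t) = R \exp \bigg( - \int_0^t \frac{ds}{F(s)} \bigg),
	\qquad h(t) = \frac{F(t)}{r(t)}.
\end{equation}
Then $r' = -r/F = -1/h$.
Consequently
\begin{equation}
\label{mono}
	h(0) = 1, \qquad h' = \frac{F'}{r} - \frac{F r'}{r^2} = \frac{F'+1}{r} \ge 0.
\end{equation}
Thus $h \ge 1$.
If $\Sigma \neq D$, then $F'(t_0) > -1$ for some $t_0$ in $(0,L)$, and so $h>1$ on $(t_0,L)$.

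Since $0 < r \le F$, setting $r(L)=0$ extends $r$ continuously to $[0,L]$.
Since $r'<0$ on $[0,L)$, this extension is a homeomorphism onto $[0,R]$ which takes $[0,L)$ diffeomorphically onto $(0,R]$.
Hence
\[
	\Phi(t,\theta) = \Big( r(t) \cos \theta, \, r(t) \sin \theta \Big)
\]
is a homeomorphism from $\Sigma$ to $D$, takes $\del \Sigma$ to $\del D$, and is a diffeomorphism from $\Sigma \setminus \{p\}$ to $D \setminus \{0\}$.
Finally,
\[
	\Phi^* g_0 = (r')^2 \, dt^2 + r^2 \, d\theta^2 = h^{-2} \Big( dt^2 + F^2 \, d\theta^2 \Big). \qedhere
\]
\end{proof}

We use the min-max principle in the following form; see Chavel \cite[Chapter I]{C}.
If $V$ is a $j$-dimensional space of Lipschitz functions on $\Sigma$ which vanish on $\del \Sigma$, then
\begin{equation}
\label{minmax}
	\lambda_j(\Sigma) \le \max_{v \in V \setminus \{0\}} \frac{\int_\Sigma | \nabla v |^2 \, dA}{\int_\Sigma v^2 \, dA}.
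\end{equation}
The maximum is attained because the unit sphere of $V$ is compact.

\begin{proof}[Proof of the Theorem]
Assume $\Sigma \neq D$.
Let $U$ be the span of $j$ orthonormal Dirichlet eigenfunctions of $D$ with eigenvalues $\lambda_1(D), \ldots, \lambda_j(D)$.
The functions in $U$ are smooth on $D$ and real analytic in its interior.
As $\Phi$ is a bijection, the space
\[
	V = \{ u \circ \Phi : u \in U \}
\]
has dimension $j$.

Take a non-zero $u$ in $U$ and put $v = u \circ \Phi$.
Write $dx$ for the area element of $D$.
By Lemma \ref{map}, on $\Sigma \setminus \{p\}$ we have
\[
	| \nabla v |^2 = h^{-2} \, \big( | \nabla u |^2 \circ \Phi \big),
	\qquad \Phi^*(dx) = h^{-2} \, dA.
\]
The function $v$ is continuous on $\Sigma$, and its gradient is bounded on $\Sigma \setminus \{p\}$ because $h \ge 1$.
Therefore $v$ is Lipschitz.
It also vanishes on $\del \Sigma$, so \eqref{minmax} applies to $V$.
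Changing variables twice gives
\[
\begin{split}
	\int_\Sigma | \nabla v |^2 \, dA
		= \int_D | \nabla u |^2 \, dx
		&\le \lambda_j(D) \int_D u^2 \, dx \\
		&= \lambda_j(D) \int_\Sigma h^{-2} v^2 \, dA
		< \lambda_j(D) \int_\Sigma v^2 \, dA.
\end{split}
\]
The last inequality is strict, since otherwise $u$ would vanish on the non-empty open set $\Phi(\{h>1\})$, and analyticity would force $u=0$.
Choosing $v$ to attain the maximum in \eqref{minmax}, we obtain $\lambda_j(\Sigma) < \lambda_j(D)$.
\end{proof}

The same argument recovers the result for two boundary circles \cite[Theorem 1.1]{A2}.
In that case $F$ is positive on all of $[0,L]$, with $F(0)=R>F(L)$, and $\Sigma$ is compared with the flat annulus $A$ of radii $F(L)$ and $R$.
If $\Sigma$ is not isometric to $A$, then $F'$ is not identically $-1$.
Formulas \eqref{def} and \eqref{mono} are unchanged, and $\Phi$ is a diffeomorphism onto the flat annulus $B$ of radii $r(L)$ and $R$.
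The proof above, with $B$ in place of $D$, gives $\lambda_j(\Sigma)<\lambda_j(B)$.
Since $r(L) \le F(L)$, the annulus $B$ contains $A$, and domain monotonicity yields
\[
	\lambda_j(\Sigma) < \lambda_j(B) \le \lambda_j(A).
\]

\end{document}
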